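\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\bd}{\partial}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\cl}{{\rm cl}}
\newcommand{\genus}{{\rm genus}}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{On open manifolds semi-dominated by geometrically finitely
generated polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the semi-domination theorem of Funar and Thickstun from simply
connected polyhedra to polyhedra with any finitely generated fundamental
group, and from dimension three to every dimension except four. In
dimension four the statement is false. We construct an open subset $U$ of
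$\R^4$ such that $U\times[0,1]$ is exhausted by compact simply connected
polyhedra, while no 4-manifold proper homotopy equivalent to $U$ is. This
confirms an expectation of Funar and Gadgil.
\end{abstract}

\vspace{0.3cm}
{\em AMS Subj. Classification}(2020): 57 K 30, 57 K 40, 57 N 65.

\vspace{0.3cm}
{\em Keywords and phrases}: $H_n$-semi-dominated, geometric simple
connectivity, compact core, quasi-simple filtration, open 4-manifold.

\section{Introduction}
Our starting point is the main result of \cite{FT}, which generalizes a
theorem of Po\'enaru \cite{Po}.

\begin{theo}\label{FT}
(L.~Funar, T.L.~Thickstun) The open, connected, orientable 3-manifolds
that are $H_3$-semi-dominated by geometrically simply connected polyhedra
are exactly the connected sums of a closed orientable 3-manifold with finite
fundamental group and a 1-connected open 3-manifold that is simply connected
at infinity.
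\end{theo}

\noindent {\bf Note}: Semi-domination, recalled in Section 2, is the
polyhedral version of domination by a proper map of non-zero degree.
As in \cite{FT}, {\em geometrically simply connected (g.s.c.)} means
exhausted by compact 1-connected subpolyhedra. Later papers call this
property w.g.s.c.

\vspace{0.2cm}
Call a polyhedron {\em geometrically finitely generated (g.f.g.)} if it is
exhausted by compact connected subpolyhedra $X_0\subset X_1\subset\cdots$
with $\pi_1(X_0)\to\pi_1(X_i)$ onto for every $i$. By a {\em core} of an
$n$-manifold we mean a compact connected $n$-submanifold whose inclusion
induces an isomorphism on $\pi_1$. A simply connected polyhedron is g.f.g.\
exactly when it is g.s.c., and a manifold with finitely presented $\pi_1$ is
g.f.g.\ exactly when it is exhausted by cores (Remark \ref{first}).
A compact orientable 3-manifold with finite $\pi_1$ is bounded by spheres.
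So the manifolds in Theorem \ref{FT} are those with finite $\pi_1$ that are
exhausted by cores. We remove the restriction on the fundamental group and
determine all dimensions in which the theorem holds.

\begin{theo}\label{intro}
Let $n\geq 2$ and $n\neq 4$. An open, connected, orientable $n$-manifold is
$H_n$-semi-dominated by a g.f.g.\ polyhedron if and only if it is itself
g.f.g. For $n=4$ this fails, even for simply connected manifolds and proper
homotopy equivalences.
\end{theo}

The closest earlier work is that of Funar and Gadgil \cite{FG}. They proved
that a manifold of dimension $n\neq4$ which is properly homotopically
dominated by a g.s.c.\ polyhedron is g.s.c. That hypothesis makes the
manifold simply connected and provides a map of degree one. For $n=4$ they
obtained a weaker algebraic conclusion, and they considered it very probable
that some open 4-manifold is not g.s.c.\ although its product with a closed
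ball is. Theorem \ref{four} below gives such a manifold. An extension of
\cite{FT} in another direction, to 3-manifolds with boundary, is in
\cite{FLR}.

\begin{rem}{\rm
Several ideas are borrowed. Section 3 adapts the tower argument of
\cite{FT}, with towers in the form used by Howie \cite{Ho}. Section 4 is the
general position argument of \cite{FG} and \cite{FO}. Section 5 reuses the
sphere argument of \cite[Lemma 3.1]{FT}, and it bounds genera by Gabai's
theorem, as is familiar from work on tameness \cite{So}. The construction in
Section 6 is a twisted form of Casson's towers \cite{Ca}. Combining
Alexander duality with Stallings' theorem is a standard device in dimension
four; see for instance \cite{Kr}. A related example is due to Venema
\cite{Ve}: an open 4-manifold of finite homotopy type containing no compact
submanifold whose inclusion is a homotopy equivalence. Here we have to exclude
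all large compacta with vanishing $H^1$, whatever their second homology.}
\end{rem}

\noindent {\bf Provisos}: Polyhedra are locally compact. Spaces and maps are
PL, except in Proposition \ref{obstr} and its proof. Manifolds have
dimension at least two. The genus of a disconnected surface is the sum of
the genera of its components.

\section{Statement of results}
The first definition is that of \cite{FT}, with $n$ in place of 3.

\begin{df}{\rm
A proper map $f:P\to U$ is {\em $H_n$-nontrivial} if
$f_*:H_n(P,P-K)\to H_n(U,U-L)$ is non-zero whenever $K$ and $L$ are
non-empty compacta with $f^{-1}(L)\subset K$. When such a map exists, $U$ is
{\em $H_n$-semi-dominated} by $P$.}
\end{df}

\begin{df}{\rm
Let $B\subset K$ be compact subpolyhedra of a connected polyhedron $P$, with
$B$ connected. A {\em model over $K$} is a map $g:X\to P$ such that
\begin{enumerate}
\item $X$ is a compact connected polyhedron;
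\item $g:g^{-1}(K)\to K$ is a homeomorphism, by which we regard $K$ as a
subset of $X$;
\item $\pi_1(B)\to\pi_1(X)$ is onto.
\end{enumerate}
If there is a model over every such $K$, we call $B$ a {\em base} and say
that $P$ is {\em quasi finitely generated (q.f.g.)}.}
\end{df}

\begin{rem}\label{first}{\rm
\begin{enumerate}
\item A g.f.g.\ polyhedron is q.f.g., with inclusions as models. Any compact
connected subpolyhedron containing a base is a base. If $B$ is a base then
$\pi_1(B)\to\pi_1(P)$ is onto.
\item Suppose that $\pi_1(P)$ is finitely presented. The kernel of
$\pi_1(B)\to\pi_1(P)$ is then normally generated by finitely many loops, and
these are null-homotopic in any sufficiently large $K$. Every model over
such a $K$ induces an isomorphism on $\pi_1$. In particular, for simply
connected $P$, g.f.g.\ means g.s.c., and q.f.g.\ means quasi-simply filtered
in the sense of Brick and Mihalik \cite{BM}.
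\item Let $U$ be an open, connected, orientable $n$-manifold. Its identity
map is $H_n$-nontrivial. So are its finite coverings and the projections
$U\times D^k\to U$. The property is invariant under proper homotopy, as one
sees by enlarging $K$ until $K\times[0,1]$ contains the preimage of $L$
under the homotopy. It follows that every proper map to $U$ with a proper
right homotopy inverse is $H_n$-nontrivial.
\end{enumerate}}
\end{rem}

We can now state the two main results, which together contain
Theorem \ref{intro}.

\begin{theo}\label{main}
For an open, connected, orientable $n$-manifold $U$ the following are
equivalent.
\begin{enumerate}
\item[(a)] $U$ is $H_n$-semi-dominated by a g.f.g.\ polyhedron.
\item[(b)] $U$ is $H_n$-semi-dominated by a q.f.g.\ polyhedron.
\item[(c)] $U$ is q.f.g.
\item[(d)] $U\times D^k$ is g.f.g.\ for every $k\geq0$ with $n+k\geq5$.
\end{enumerate}
If $n\neq4$ they are also equivalent to
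\begin{enumerate}
\item[(e)] $U$ is g.f.g.
\end{enumerate}
For $n=3$, (e) says that $U$ is exhausted by cores. In (a) and (b) the image
of the fundamental group of the polyhedron has finite index in $\pi_1(U)$.
\end{theo}

\begin{theo}\label{four}
There is a 1-connected open set $U\subset\R^4$ with the following
properties.
\begin{enumerate}
\item $U\times D^1$ is g.s.c.
\item No open topological 4-manifold proper homotopy equivalent to $U$ is
exhausted by compacta $L$ with $\check H^1(L;\Q)=0$.
\end{enumerate}
In particular $U$ satisfies (a)--(d) but not (e).
\end{theo}

\begin{cor}
For $n\neq4$, an open, connected, orientable $n$-manifold is
$H_n$-semi-dominated by a g.s.c.\ polyhedron if and only if it has finite
fundamental group and is exhausted by cores.
\end{cor}
{\it Proof:} Necessity follows from Theorem \ref{main} and Remark
\ref{first}(2). Conversely, the preimages of the cores show that the
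universal covering is g.s.c., and this covering is finite. $\Box$

\vspace{0.2cm}
The case $n=3$ of the corollary is Theorem \ref{FT}. The two theorems will
be deduced from five propositions.

\begin{prop}\label{tower}
Let $f:P\to U$ be an $H_n$-nontrivial map from a q.f.g.\ polyhedron to an
open, connected, orientable $n$-manifold. Then $f_\sharp\pi_1(P)$ has finite
index in $\pi_1(U)$, and $U$ is q.f.g. The models of $U$ can be chosen to be
immersions, that is, locally injective.
\end{prop}

\begin{prop}\label{genpos}
If $U$ is a q.f.g.\ open $n$-manifold and $n+k\geq5$, then $U\times D^k$ is
g.f.g.
\end{prop}

\begin{prop}\label{three}
A q.f.g.\ open orientable 3-manifold is exhausted by cores.
\end{prop}

For the last two, fix a figure-eight graph $\Theta\subset S^4$ whose loops
$a,b$ are the standard generators of a standard torus in
$\R^3\subset S^4$. Put $F=\pi_1(\Theta)$.

\begin{prop}\label{constr}
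There are compact connected 4-submanifolds $A_j\subset S^4$, $j\geq0$, with
$\Theta\subset A_{j+1}\subset\inte A_j$, such that
\begin{enumerate}
\item $a$ and $b$ are linearly independent in $H_1(A_0;\Q)$;
\item $F\to\pi_1(A_j)$ is not injective for any $j$;
\item $U=S^4-\bigcap_jA_j$ is 1-connected and q.f.g.
\end{enumerate}
\end{prop}

\begin{prop}\label{obstr}
The manifold $U$ of Proposition \ref{constr} has property 2 of
Theorem \ref{four}.
\end{prop}

\noindent{\it Proof of the theorems from the propositions:}
Remark \ref{first} gives (a)$\Rightarrow$(b), (d)$\Rightarrow$(a) and
(e)$\Rightarrow$(a). Propositions \ref{tower} and \ref{genpos} give
(b)$\Rightarrow$(c)$\Rightarrow$(d) and the statement about the index. The
implication (c)$\Rightarrow$(e) is Proposition \ref{genpos} for $n\geq5$ and
Proposition \ref{three} for $n=3$. For $n=2$ it holds because an open
surface with finitely generated $\pi_1$ is the interior of a compact one.
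Theorem \ref{four} follows from Propositions \ref{constr}, \ref{genpos} and
\ref{obstr}. $\Box$

\section{Proof of Proposition 2.1}
Orient $U$. If $K\supset f^{-1}(y)$ is compact and $\alpha\in H_n(P,P-K)$,
let $\deg_y(f,\alpha)$ be the image of $\alpha$ in $H_n(U,U-y)=\Z$. The map
$f$ is $H_n$-nontrivial exactly when, for all such $y$ and $K$, some
$\alpha$ has non-zero degree. If $Z\subset U$ is a compact connected
subpolyhedron and $K\supset f^{-1}(Z)$, then $\deg_y(f,\alpha)$ is the same
for all $y\in Z$, since $H_n(U,U-Z)$ is generated by the orientation class.

\begin{lemma}\label{finite}
Let $p:U'\to U$ be the covering corresponding to $f_\sharp\pi_1(P)$, and let
$f':P\to U'$ be a lift of $f$. Then $p$ is finite and $f'$ is
$H_n$-nontrivial.
\end{lemma}
{\it Proof:} The map $f'$ is proper because $pf'$ is. Let $y'\in U'$ and
$y=p(y')$. The set $S=f'(f^{-1}(y))$ is compact and discrete, hence finite.
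Choose a compact connected subpolyhedron $Z\supset S\cup\{y'\}$. Let $K$ be
any compactum containing $f'^{-1}(Z)$, and choose $\alpha\in H_n(P,P-K)$
with $\deg_y(f,\alpha)\neq0$. Then
\[ 0\neq\deg_y(f,\alpha)=\sum_{s\in S}\deg_s(f',\alpha)
   =|S|\,\deg_{y'}(f',\alpha). \]
Since $K$ can be arbitrarily large, $f'$ is $H_n$-nontrivial. The formula
also shows that $y'$ is in the image of $f'$, so $y'\in S$. Hence
$p^{-1}(y)=S$ is finite. $\Box$

\begin{lemma}\label{lift}
A simplicial map $h:X\to U$ of a finite connected complex factors as $qh'$,
where $q:Y\to U$ is a simplicial immersion and $h':X\to Y$ is a simplicial
surjection that is onto on $\pi_1$.
\end{lemma}
{\it Proof:} Consider all factorizations into a simplicial surjection
followed by a simplicial immersion; $Y=h(X)$ gives one. As $Y$ has no more
vertices than $X$, we may choose one with the largest number of vertices.
Lift $h'$ to the covering of $Y$ corresponding to $h'_\sharp\pi_1(X)$, and
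let $Y_1$ be the image of the lift. By maximality the surjection $Y_1\to Y$
is bijective on vertices, so it is an isomorphism. The covering therefore
has a section and is trivial. $\Box$

\begin{lemma}\label{cover}
Let $q:Y\to U$ be a simplicial immersion of a finite complex. Let $O$ be the
interior of a compact connected $n$-submanifold that is a subcomplex of $U$.
If $H_n(Y,Y-q^{-1}(O))\neq0$, then some non-empty open and closed subset
$Y_0$ of $q^{-1}(O)$ is a covering space of $O$ under $q$.
\end{lemma}
{\it Proof:} Take a non-zero simplicial relative $n$-cycle. Let $Y_0$ be the
intersection of $q^{-1}(O)$ with the union of the $n$-simplices occurring in
this cycle. It is non-empty and closed in $q^{-1}(O)$.

Let $x\in Y_0$. Distinct simplices containing $x$ have distinct images.
Suppose that $\sigma\ni x$ occurs in the cycle and that $\tau\ni x$ is an
$(n-1)$-face of $\sigma$. The cycle condition at $\tau$ gives a second
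$n$-simplex on $\tau$ occurring in the cycle, and this must map to the other
$n$-simplex on $q(\tau)$. Any two $n$-simplices of $U$ containing $q(x)$ are
joined by a chain of such adjacencies. So each of them is the image of a
simplex of the cycle containing $x$. It follows that $Y_0$ is a neighborhood
of $x$ in $Y$ and that $q$ is a local homeomorphism at $x$. Thus $Y_0$ is
open, and $Y_0\to O$ is a proper local homeomorphism, hence a covering.
$\Box$

\begin{lemma}\label{onto}
If $f_\sharp$ is onto and $B$ is a base of $P$, then $f(B)$ is a base of
$U$, with immersions as models.
\end{lemma}
{\it Proof:} Fix a base point $b_0\in B$ and a compact subpolyhedron
$K\supset f(B)$. Make the following choices in order.
\begin{enumerate}
\item A compact connected subpolyhedron $C\supset f^{-1}(K)$ of $P$.
\item A compact connected subpolyhedron $L\supset K\cup f(C)$ of $U$.
\item A compact connected $n$-submanifold $L'$ whose interior $O$ contains
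$L$, so large that every loop in $L$ at $f(b_0)$ is homotopic in $O$ to the
image of a loop in $B$. This is possible because $\pi_1(L)$ is finitely
generated and $\pi_1(B)\to\pi_1(U)$ is onto.
\item A model $g:X\to P$ over a neighborhood of $f^{-1}(L')$.
\end{enumerate}
Make $h=fg$ simplicial, with $L'$ a subcomplex, and write $h=qh'$ as in
Lemma \ref{lift}. By excision some class in $H_n(X,X-h^{-1}(L'))$ has
non-zero degree at every point of $L'$. Its image in $H_n(Y,Y-q^{-1}(O))$ is
non-zero, so Lemma \ref{cover} provides a covering $Y_0\to O$.

Because $h'$ is onto, $q^{-1}(K)=h'(h^{-1}(K))\subset h'(C)$. The set
$h'(C)$ is connected and lies in $q^{-1}(L)$. It meets $Y_0$, since $Y_0$
has points over $K$. It therefore lies in a single component $L_1$ of
$Y_0\cap q^{-1}(L)$, and $L_1$ is a connected covering of $L$.

A loop in $L$ at $f(b_0)$ is homotopic in $O$ to $f\circ\beta$ for some loop
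$\beta$ in $B$. The loop $f\circ\beta$ has the closed lift $h'\circ\beta$ in
$Y_0$. So every loop in $L$ at $f(b_0)$ lifts to a closed loop at $h'(b_0)$,
and $L_1\to L$ is a homeomorphism. As $q^{-1}(K)\subset L_1$, the map $q$ is
a homeomorphism over $K$. Finally, the surjection
$\pi_1(B)\to\pi_1(X)\to\pi_1(Y)$ factors through the fundamental group of
$h'(B)=q^{-1}(f(B))$. Hence $q$ is a model over $K$. $\Box$

\vspace{0.2cm}
\noindent{\it Proof of Proposition 2.1 from the Lemmas:} By Lemmas
\ref{finite} and \ref{onto}, the finite covering $U'$ has a base $B'$. In
particular $\pi_1(U)$ is finitely generated. Choose a compact connected
subpolyhedron $B\supset p(B')$ of $U$ with $\pi_1(B)\to\pi_1(U)$ onto. Then
$p^{-1}(B)$ is connected, and it is a base of $U'$.

Let $K\supset B$ be a compact connected subpolyhedron. Then $K'=p^{-1}(K)$
is connected. Take a model $Y'$ over $K'$, and form $Y$ by attaching $Y'$ to
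$K$ along $p:K'\to K$. The space $Y$ is a compact polyhedron, because the
attaching map is non-degenerate, and it maps to $U$ by a map that is a
homeomorphism over $K$. By van Kampen's theorem $\pi_1(Y)$ is generated by
the images of $\pi_1(Y')$ and $\pi_1(K)$. The first image lies in that of
$\pi_1(B)$, since $\pi_1(p^{-1}(B))$ generates $\pi_1(Y')$. Each element of
$\pi_1(K)$ is the product of an element of $\pi_1(B)$ and an element that
dies in $\pi_1(U)$, and the latter lifts to a loop in $K'\subset Y'$. So
$\pi_1(B)\to\pi_1(Y)$ is onto, and $U$ is q.f.g.

To obtain immersions, apply Lemma \ref{onto} to the identity of $U$. $\Box$

\section{Proof of Proposition 2.2}
Let $K$ be a compact subpolyhedron containing a base $B$. Let $K^+$ be a
compact polyhedral neighborhood of $K$, and let $g:X\to U$ be a model over
$K^+$. Triangulate $X$ with $K$ and $K^+$ as subcomplexes, and let $Z$ be
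the 2-skeleton.

The map $(g,0):Z\to U\times\inte D^k$ embeds $Z\cap K^+$, and it sends the
closure of $Z-K^+$ to a compactum disjoint from $K\times D^k$. Since
$n+k\geq5$, general position \cite[Chapter 5]{RS} turns it into an embedding
by an arbitrarily small move that is fixed on $Z\cap K^+$. The embedded $Z$
still meets $K\times D^k$ only in $(Z\cap K)\times\{0\}$. Its union with
$K\times D^k$ is a compact subpolyhedron which deformation retracts to a
copy of $K\cup Z\subset X$. This contains the 2-skeleton of $X$, so it is
connected and its fundamental group is generated by $\pi_1(B)$. Letting $K$
grow gives the required exhaustion. $\Box$

\section{Proof of Proposition 2.3}
Coefficients are rational in this section unless stated otherwise. We use
the standard theory of 3-manifolds \cite{He} and the following results.
\begin{itemize}
\item A 3-manifold with finitely generated $\pi_1$ has a core (Scott
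\cite{Sc}).
\item For a closed oriented surface $T$, let $\chi_-(T)$ be the sum of
$-\chi$ over the components that are not spheres. If $T$ is mapped into a
compact oriented 3-manifold, its integral homology class is represented by
an embedded surface $R$ with $\chi_-(R)\leq\chi_-(T)$ (Gabai
\cite[Corollary 6.18]{Ga}).
\item Fundamental groups of compact 3-manifolds are residually finite, and
hence Hopfian (Hempel's theorem with geometrization; see \cite{AFW}).
\end{itemize}
We also recall that for a compact oriented 3-manifold $N$ the image of
$H^1(N)$ in $H^1(\bd N)$ is Lagrangian. It thus has dimension
$\genus(\bd N)$, and it restricts non-trivially to each component of
positive genus.

Let $C$ be a core of $U$. The group $G=\pi_1(U)$ is finitely presented.
Apply Proposition \ref{tower} to the identity, use Remark \ref{first}(2),
and thicken the immersed models to their induced regular neighborhoods. For
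each compactum $K$ this gives an immersion $q:Y\to U$ of a compact connected
oriented 3-manifold that is a homeomorphism over a neighborhood of $K$ and
an isomorphism on $\pi_1$. We call it a {\em thick model} over $K$.

Put $V=H^1(U)$, and let $V_0$ be the image of $H^1_c(U)$ in $V$. Thus $V_0$
consists of the classes given by intersection with 2-cycles. Put
$\gamma=\dim V/V_0$. Choose a compact neighborhood $K_0$ of $C$ such that
$V_0$ vanishes on $U-\inte K_0$. Then:
\begin{enumerate}
\item[(I)] Two classes in $V$ that agree on $C$ are equal.
\item[(II)] A loop in $U-\inte K_0$ has intersection number zero with every
2-cycle of $U$.
\end{enumerate}

\begin{df}{\rm
A compact connected 3-submanifold $M\supset K_0$ is {\em large} if all
components of $\cl(U-M)$ are non-compact. These components are the
{\em pieces} of $M$. A 3-submanifold $Q$, closed as a subset of $U$, is
{\em essential} if $V\to H^1(Q-Z)$ is non-zero for every compactum $Z$.}
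\end{df}

Every compactum lies in a large submanifold. Since $V$ is finite
dimensional, $Q$ is inessential exactly when the restriction to $Q$ of every
$u\in V$ comes from $H^1_c(Q)$. A closed connected oriented surface disjoint
from $C$ separates $U$, because every loop is homotopic into $C$. In
particular each piece of a large submanifold has connected boundary.

\begin{lemma}\label{genus}
\begin{enumerate}
\item If $M$ is large and $\genus(\bd M)\leq\gamma$, then
$H_1(M)\to H_1(U)$ is injective.
\item If $Y$ is a thick model over $K_0$, then $\genus(\bd Y)\leq\gamma$.
Any component of $\bd Y$ on which $q^*V$ vanishes is a sphere.
\end{enumerate}
\end{lemma}
{\it Proof:} A class in $H^1(M)$ that vanishes on $\bd M$ extends by zero to
a class in $V_0$. By (I), the kernel of $V\to H^1(\bd M)$ therefore lies in
$V_0$, so the image of $V$ has dimension at least $\gamma$. It must then be
the whole image of $H^1(M)$. Thus every class in $H^1(M)$ differs from a
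class coming from $V$ by one that vanishes on $\bd M$, and the latter also
comes from $V$. So $V\to H^1(M)$ is onto, which proves 1. For 2, note that
$H^1(Y)=q^*V$ and that $q^*V_0$ vanishes on $\bd Y$. $\Box$

\begin{lemma}\label{ess}
Let $E$ be a piece of a large submanifold $M$, and let $Y$ be a thick model
over $M$. Let $\bd_EY$ be the part of $\bd Y$ that is mapped into $E$. Then
$q(\bd_EY)$ is integrally homologous to $\bd E$ in $E$. If $E$ is essential,
$\bd_EY$ has a component of positive genus.
\end{lemma}
{\it Proof:} The compact manifold $q^{-1}(E)$ has boundary
$\bd E\cup\bd_EY$, which gives the first claim. Suppose that $\bd_EY$
consists of spheres, and let $u\in V$. The relative 2-cycle in $q^{-1}(E)$
dual to $q^*u$ can be capped off on these spheres. So the 1-cycle in $\bd E$
dual to $u|_{\bd E}$ bounds in $q^{-1}(E)$, and hence in $E$. By duality
$u|_{\bd E}$ is the restriction of some $w\in H^1_c(E)$. The Mayer--Vietoris
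sequence gives $u'\in V$ that equals $w$ on $E$ and $u$ on $\cl(U-E)$. By
(I), $u'=u$. Thus $E$ is inessential. $\Box$

\vspace{0.2cm}
By these two lemmas a large submanifold has at most $\gamma$ essential
pieces. If $M\subset M^+$ are large, a piece of $M$ is essential exactly when
it contains an essential piece of $M^+$. We now replace $K_0$ by a large
submanifold with the greatest possible number of essential pieces. After
this change we also have:
\begin{enumerate}
\item[(III)] If $M\subset M^+$ are large, each essential piece of $M$
contains exactly one essential piece of $M^+$, and the other pieces contain
none.
\end{enumerate}

\begin{lemma}\label{small}
Every large submanifold $M$ lies in a large submanifold $M_2$ with
$\genus(\bd M_2)\leq\gamma$.
\end{lemma}
{\it Proof:} Let $E$ be a piece, and let $R\subset\inte E$ be an embedded
closed oriented surface whose components span a subspace of $H_2(E)$
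containing $[\bd E]$. Intersection numbers show that every proper ray in $E$
starting on $\bd E$ meets $R$. So the component of $E-R$ containing $\bd E$
has compact closure. Add this closure to $M$, and fill in any compact
complementary components. The result is a large submanifold whose boundary
in $E$ consists of components of $R$. We call this {\em enlarging $M$ up to
$R$}.

Take a thick model $Y$ over $M$. For each essential piece $E$, Lemma
\ref{ess} and Gabai's theorem give such a surface $R$ with
$\chi_-(R)\leq\chi_-(\bd_EY)$. Enlarge $M$ up to all these surfaces, and
call the result $M_1$. By (III), $E$ contains just one essential piece of
$M_1$. Its boundary $T$ is a component of $R$. Since $\bd_EY$ has a
component of positive genus,
\[ \genus(T)\leq 1+\tfrac12\chi_-(R)\leq1+\tfrac12\chi_-(\bd_EY)
   \leq\genus(\bd_EY). \]
The boundaries of the essential pieces of $M_1$ therefore have total genus
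at most $\genus(\bd Y)\leq\gamma$.

Now let $E$ be an inessential piece of $M_1$, so that $V$ vanishes on $E-Z$
for some compactum $Z$. Let $Y'$ be a thick model over $M_1\cup Z$. By Lemma
\ref{genus}(2), $\bd_EY'$ consists of spheres. So $[\bd E]$ is the image of
a spherical class in a compact connected submanifold $W\subset\inte E$. By
the prime decomposition and the sphere theorem, $\pi_2(W)$ is generated as a
$\pi_1(W)$-module by finitely many disjoint embedded spheres. Enlarge $M_1$
up to their union. Doing this in every inessential piece gives $M_2$. $\Box$

\begin{lemma}\label{core}
If $M$ is large and $H_1(M)\to H_1(U)$ is injective, then $M$ is a core.
\end{lemma}
{\it Proof:} Cut $M$ successively along compressing discs until the
resulting, possibly disconnected, manifold $M'$ has no compressing disc for
its boundary. The group $\pi_1(M)$ is the free product of a free group and
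the groups of the components of $M'$. In particular $H_1(M')\to H_1(U)$ is
injective. Each component $E'$ of $\cl(U-M')$ is obtained from a single
piece $E$ of $M$ by attaching 2-handles. So (II) holds for loops in $E'$.

\vspace{0.2cm}
{\it $\bd M'$ is incompressible in $E'$:} Suppose that $D\subset E'$ is a
compressing disc. The curve $\bd D$ bounds in $U$, hence in $M'$, so $D$ can
be completed to a 2-cycle by a chain in $M'$. By (II) no loop in $E'$
crosses $D$ exactly once. A neighborhood $N(D)$ therefore splits $E'$ into
two parts $Q_1$ and $Q_2$, and $\bd D$ separates its component of $\bd M'$.
Compressing this component gives surfaces $T_i\subset\bd Q_i$, both of
positive genus.

Put $M''=M'\cup N(D)$. The map $H_1(M'')\to H_1(U)$ is still injective, so
$V\to H^1(M'')$ is onto. Fix $i$. Some $u\in V$ is then non-zero on $T_i$.
If $Q_i$ were inessential, $u|_{Q_i}$ would be dual to a compact relative
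2-cycle in $(Q_i,\bd Q_i)$. Its boundary bounds in $U$, hence in $M''$. We
would obtain a 2-cycle of $U$ whose intersection number with loops in $Q_i$
is given by $u$, contrary to (II).

So $Q_1$ and $Q_2$ are both essential. Choose a large $M^+$ containing
$M\cup N(D)$ in its interior. Each $Q_i$ contains an essential piece of
$M^+$, and both of these lie in $E$. This contradicts (III).

\vspace{0.2cm}
{\it $\varphi:\pi_1(M)\to G$ is an isomorphism:} By the loop theorem and van
Kampen's theorem, every component of $M'$ is $\pi_1$-injective in $U$. Cap
off the boundary spheres of these components and take their prime
decompositions. This gives
\[ \pi_1(M)=J_1*\cdots*J_p*F_r , \]
where $F_r$ is free of rank $r$ and each $J_i$ is the group of an
irreducible, non-simply connected summand with incompressible (possibly
empty) boundary. Each $J_i$ is freely indecomposable
\cite[Theorem 7.1]{He} and not infinite cyclic, and $\varphi$ is injective
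on it. Let $G=G_1*\cdots*G_s*F_t$ be the Grushko decomposition of $G$.

The inclusion $C\subset M$ gives a section $\sigma$ of $\varphi$. By the
Kurosh subgroup theorem, each $\sigma(G_j)$ lies in a conjugate of some
$J_i$, and each $\varphi(J_i)$ lies in a conjugate of some $G_k$. Distinct
conjugates of free factors meet trivially. Since $\varphi\sigma$ is the
identity, we can renumber so that $\varphi$ maps $J_j$ isomorphically onto a
conjugate of $G_j$ for $j\leq s$.

Killing all the $J_i$ and $G_j$ leaves a surjection $F_r\to F_t$, so
$r\geq t$. As $M$ and $U$ have the same first Betti number, it follows that
$r=t$ and that $H_1(J_i)=0$ for $i>s$.

Suppose that there is an index $i>s$. The corresponding summand is closed,
since boundary of positive genus would contribute to $H_1$. It is therefore
represented by a submanifold $\Sigma\subset M'$ bounded by one sphere and
disjoint from the other summands. Collapsing $U-\inte\Sigma$ to a point
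gives a homomorphism $G\to\pi_1(\Sigma)$ that is non-trivial on
$\varphi(J_i)$ and trivial on $G_1,\dots,G_s$. This is impossible, because
$\varphi(J_i)$ lies in a conjugate of some $G_k$.

Hence $p=s$, and $\pi_1(M)$ is abstractly isomorphic to $G$. Since $G$ is
Hopfian, the surjection $\varphi$ is an isomorphism. $\Box$

\vspace{0.2cm}
Proposition \ref{three} follows from Lemmas \ref{small}, \ref{genus}(1) and
\ref{core}. $\Box$

\section{Proof of Proposition 2.4}
\begin{df}{\rm
A {\em block} is a compact submanifold $A=H\cup h$ of $S^4$, where $H$ is a
regular neighborhood of $\Theta$ and $h=D^2\times D^2$ is a 2-handle with
$h\cap H=\bd D^2\times D^2$. Its {\em relator} is the element of
$F=\pi_1(H)$, defined up to conjugacy, that is represented by the attaching
circle. Its {\em belt circle} is $\{0\}\times\bd D^2$.}
\end{df}

\begin{lemma}\label{step}
Let $A$ be a block with relator $r\neq1$. There is a block
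$A'\subset\inte A$ whose relator is a non-trivial commutator and such that
the belt circle of $A$ is null-homotopic in $A-A'$.
\end{lemma}
{\it Proof:} Choose $w\in F$ that does not commute with $r$. Centralizers of
non-trivial elements of a free group are malnormal and cyclic, so
\[ r'=[\,r,\ wrw^{-1}\,]\neq1 . \]
Let $H'\subset\inte H$ be a smaller regular neighborhood of $\Theta$. Write
$\cl(H-H')=\bd H\times[0,1]$, with $\bd H'$ at level 0 and $\bd H$ at
level 1.

Take disjoint discs $\delta_1,\delta_2\subset\inte D^2$. They determine
parallel thin handles $h_i=D^2\times\delta_i\subset h$, attached along solid
tori $T_i=\bd D^2\times\delta_i\subset\bd H$. Join $T_1$ to $T_2$ by a
3-dimensional 1-handle in $\bd H$, obtaining a handlebody $W$ of genus two.
Since $\pi_1(\bd H)\to F$ is an isomorphism, the 1-handle can be chosen so
that the free generators $x,y$ of $\pi_1(W)$ given by $T_1,T_2$ map to $r$
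and $wrw^{-1}$. Put
\[ \Delta=(W\times[0,1])\cup h_1\cup h_2\ \subset A,\qquad
   W_0=W\times\{0\}=\Delta\cap H' . \]
For each $i$, the union of $T_i\times[0,1]$ and $h_i$ is a copy of
$D^2\times D^2$ in which $T_i\times\{0\}$ is $\bd D^2\times D^2$. The pair
$(\Delta,W_0)$ is the boundary connected sum of these two pairs. So $\Delta$
is a 4-ball, and $\cl(\bd\Delta-W_0)$ is a handlebody, that is, a regular
neighborhood of a graph $\Gamma\subset\bd\Delta$.

Represent $[x,y]$ by a knot in $\bd\Delta-\Gamma$. In a diagram of this knot
together with $\Gamma$, change crossings of the knot with itself until it is
unknotted. This does not alter its homotopy class in $\bd\Delta-\Gamma$.
After an isotopy we have a curve $c\subset\inte W_0$ that represents $[x,y]$
and is unknotted in the 3-sphere $\bd\Delta$.

Let $h'$ be a regular neighborhood in $\Delta$ of a standard disc bounded by
$c$, meeting $\bd\Delta$ in a solid torus inside $W_0$. Then
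$A'=H'\cup h'$ is a block in $\inte A$ with relator $r'$.

The group $\pi_1(\Delta-h')$ is infinite cyclic and is detected by linking
number with $c$. The circles $\beta_i=\{0\}\times\bd\delta_i$ lie in
$\bd\Delta-W_0$, and $c$ is null-homologous in $W_0$. So each $\beta_i$ has
linking number zero with $c$ and bounds a singular disc in $\Delta-h'$. We
may take the interior of this disc to lie in $\inte\Delta$, so that the disc
misses $A'$. The pair of pants
$\{0\}\times(D^2-\inte\delta_1-\inte\delta_2)$ also misses $A'$. Together
with the two singular discs it gives a null-homotopy of the belt circle of
$A$ in $A-A'$. $\Box$

\vspace{0.2cm}
\noindent{\it Proof of Proposition 2.4 from the Lemma:} Let
$A_0\cong T^2\times D^2$ be a regular neighborhood of the standard torus. It
is a block with relator $[a,b]$, and assertion 1 holds. Iterating Lemma
\ref{step} gives blocks $A_j=H_j\cup h_j$ with $A_{j+1}\subset\inte A_j$ and
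with non-trivial relators. This gives assertion 2.

The manifolds $K_j=S^4-\inte A_j$ exhaust $U$. The union
$K_j\cup h_j=S^4-\inte H_j$ is 1-connected, being the exterior of a graph in
$S^4$. Seen from $K_j$, the handle $h_j$ is a 2-handle attached along the
belt circle. So the polyhedron $X_j$ obtained by attaching an abstract
2-cell to $K_j$ along the belt circle is 1-connected.

Map $X_j$ to $U$ by the inclusion on $K_j$ and by the null-homotopy of Lemma
\ref{step} on the 2-cell. The image of the 2-cell lies in
$A_j-A_{j+1}\subset U$ and misses $K_{j-1}$. The map is therefore a
homeomorphism over $K_{j-1}$. Hence $U$ is 1-connected and q.f.g., with any
point as a base. $\Box$

\section{Proof of Proposition 2.5}
The following lemma is due to Stallings \cite{St}. We include the short
proof.

\begin{lemma}\label{free}
Let $\Pi$ be a group with $H_2(\Pi;\Q)=0$. If $a,b\in\Pi$ are linearly
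independent in $H_1(\Pi;\Q)$, then they freely generate a free subgroup.
\end{lemma}
{\it Proof:} Let $I$ be the augmentation ideal of the free algebra
$\Q\langle\xi,\eta\rangle$, and let $\Gamma_k$ be the group of elements with
constant term 1 in $\Q\langle\xi,\eta\rangle/I^k$. We claim that for each
$k$ some homomorphism $\Pi\to\Gamma_k$ sends $a$ to $1+\xi$ and $b$ to
$1+\eta$.

This is clear for $k=1$. The extension $\Gamma_{k+1}\to\Gamma_k$ is central,
with kernel the rational vector space $I^k/I^{k+1}$. Since
$H^2(\Pi;I^k/I^{k+1})=0$, any homomorphism to $\Gamma_k$ lifts. By the
independence of $a$ and $b$, the lift can be corrected by a homomorphism
$\Pi\to I^k/I^{k+1}$ so as to take the prescribed values. This proves the
claim. By Magnus' theorem no non-trivial reduced word in $1+\xi$ and
$1+\eta$ is trivial in every $\Gamma_k$. $\Box$

\vspace{0.2cm}
Now let $U'$ be an open topological 4-manifold, and let $\phi:U'\to U$ and
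$\psi:U\to U'$ be proper homotopy inverses. Let $\Phi$ be a proper homotopy
from $\phi\psi$ to the identity of $U$. As before, $K_j=S^4-\inte A_j$, and
we put $E_j=U-K_j=U\cap\inte A_j$.

Suppose that some compactum $L\supset\phi^{-1}(K_0)$ in $U'$ has
$\check H^1(L;\Q)=0$. By properness we can choose $j$ with
\[ \psi(E_j)\subset U'-L,\qquad \Phi(E_j\times[0,1])\subset E_0 . \]
Let $\Sigma$ be the double mapping cylinder of
\[ U'\ \stackrel{\psi}{\longleftarrow}\ E_j\ \hookrightarrow\ \inte A_j , \]
and let $N=\Sigma-L$. Thus $N$ is the corresponding cylinder with $U'-L$ in
place of $U'$. (When $U'=U$ and the maps are identities, the reader may
think of $\Sigma$ as $S^4$ and of $N$ as $S^4-L$.)

The open sets $U$ and $\inte A_j$ cover $S^4$ and meet in $E_j$. Since
$\psi$ is a homotopy equivalence, $\Sigma$ has the homotopy type of $S^4$.
The manifold $U'$ is simply connected, hence orientable, so excision and
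duality give
\[ H_3(\Sigma,N;\Q)\cong H_3(U',U'-L;\Q)\cong\check H^1(L;\Q)=0 . \]
Therefore $H_2(N;\Q)=0$. Let $\Pi$ be the fundamental group of the path
component of $N$ containing $\inte A_j$. By Hopf's theorem $H_2(\Pi;\Q)$ is
a quotient of the second homology of this component, so it vanishes.

Define a map $N\to\inte A_0$ by using $\phi$ on $U'-L$, the homotopy $\Phi$
on $E_j\times[0,1]$, and the inclusion on $\inte A_j$. It is the identity on
$\Theta$. By assertion 1 of Proposition \ref{constr}, the loops $a$ and $b$
are therefore independent in $H_1(\Pi;\Q)$. Lemma \ref{free} shows that
$F\to\Pi$ is injective. But this homomorphism factors through $\pi_1(A_j)$,
contrary to assertion 2. So no such $L$ exists. $\Box$

\begin{rem}{\rm
All the relators are commutators, so Alexander duality gives
$H_2(U)\cong\varinjlim H^1(A_j)\cong\Z^2$. The proof uses these classes in
an essential way, through the independence of $a$ and $b$. We do not know
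whether a contractible open 4-manifold can satisfy (a)--(d) and fail (e).}
\end{rem}

\end{document}
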